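\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
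\newcommand{\bI}{\mathbf I}
\newcommand{\tH}{\widetilde H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\chr}{char}

\title{Non-abelian duality for reductive groups over two-dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K$ be a two-dimensional local field of characteristic $0$, such as $\QQ_p\{\!\{t\}\!\}$. Galet recently extended Tate duality to all finite Galois modules over $K$. We prove the non-abelian counterpart, which extends the theorems of Kneser and Kottwitz over $p$-adic fields. For every simply connected, absolutely almost simple $K$-group $G$, the Rost invariant $H^1(K,G)\to\QQ/\ZZ$ is injective. There is no condition on the type of $G$, on its ramification or on the residue characteristic. In particular $H^1(K,G)$ is finite, and there are always exactly twelve $K$-forms of $E_8$. For every connected reductive $K$-group, the abelianization map on $H^1$ is surjective, and its fibers are finite and classified by Rost invariants. Serre's injectivity question therefore has a positive answer over $K$.
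\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Galois cohomology of linear groups over a $p$-adic field $k$ rests on two theorems. Tate duality describes the commutative case. Kneser's theorem \cite{Kne65} says that $H^1(k,G)=1$ for $G$ semisimple and simply connected. For semisimple $G$ with fundamental group $\mu$ one obtains bijections $H^1(k,G)\cong H^2(k,\mu)\cong H^0(k,\Hom(\mu,\Gm))^*$, which Kottwitz \cite{Kot86} extended to a duality for all reductive groups.

Now let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is a nonarchimedean local field. Tate duality over $K$ is due to Deninger and Wingberg \cite{DW86} when the order of the coefficients is invertible in $k$. Building on work of Kato and Suzuki, Galet \cite{Gal} proved it for all finite coefficients, as a Pontryagin duality of locally compact groups which are usually infinite. This paper supplies the second theorem.

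Kneser's vanishing fails over $K$, because the Rost invariant $r_G:H^1(K,G)\to H^3(K,\QQ/\ZZ(2))\cong\QQ/\ZZ$ can be nonzero. The natural substitute is the injectivity of $r_G$. The closest earlier results are the following.
\begin{enumerate}
\item[a.] For split $G$, torsors which become trivial over the maximal unramified extension $K^{\mathrm{ur}}$ are described by Bruhat--Tits theory \cite{BT87}, and Gille \cite{Gil00} computed their Rost invariants. For split groups in good residue characteristic, our results can essentially be read off from these works.
\item[b.] If $G$ is quasi-split and not of type $E_8$, then $r_G$ has trivial kernel over fields of cohomological dimension $3$ \cite{Gar01,Che03,CTPS12}. Injectivity requires the same for twisted forms of $G$.
\item[c.] For many classical groups, injectivity is known over function fields of $p$-adic curves, with restrictions on $p$ \cite{Pre13,Hu14,PPS18,PS22}. These proofs proceed type by type.
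\end{enumerate}
When $\chr k=p$, the main difficulty is that $k$ is imperfect. The group $G$ need not become quasi-split over $K^{\mathrm{ur}}$, its Tits class ranges over an infinite group, and the special fibers of its integral models can have wound unipotent quotients with nontrivial cohomology. Our method is uniform and does not require computing these special fibers.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

\begin{maintheorem}[Theorem \ref{injective}]\label{A}
Let $G$ be a simply connected, absolutely almost simple $K$-group. The Rost invariant
$$r_G:H^1(K,G)\to H^3(K,\QQ/\ZZ(2))\cong\QQ/\ZZ$$
is injective. In particular $H^1(K,G)$ is finite.
\end{maintheorem}

Theorem \ref{image} describes the image in terms of an affine Dynkin diagram. For split groups it reads as follows.

\begin{maintheorem}[Theorem \ref{image}]\label{B}
Assume in addition that $G$ is split. Then $r_G$ identifies $H^1(K,G)$ with the set of elements of $\QQ/\ZZ$ whose order divides one of the coefficients of the coroot of the highest root, written in the basis of simple coroots. The cardinality is given by:
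$$\begin{array}{c|ccccc}
G& A_n,\ C_n& B_n\ (n\geq3),\ D_n\ (n\geq 4),\ G_2& F_4,\ E_6& E_7& E_8\\ \hline
\#H^1(K,G)&1&2&4&6&12
\end{array}$$
\end{maintheorem}

Borel, Friedman and Morgan \cite{BFM02} found the same subsets of $\QQ/\ZZ$ as the Chern--Simons invariants of flat bundles on the three-dimensional torus.

For $G$ connected reductive, let $G^{\ssc}$ be the simply connected cover of the derived group, and let $H^i_{\ab}(K,G)$ be Borovoi's abelian cohomology. If $G^{\ssc}$ has $s$ almost $K$-simple factors, their Rost invariants define a map $r:H^1(K,G^{\ssc})\to(\QQ/\ZZ)^s$. Let $R(G)\subseteq(\QQ/\ZZ)^s$ be the image of $H^0_{\ab}(K,G)$ under $r$. It is a finite subgroup.

\begin{maintheorem}[Theorem \ref{reductive}]\label{C}
Let $G$ be a connected reductive $K$-group.
\begin{enumerate}
\item The map $\ab:H^1(K,G)\to H^1_{\ab}(K,G)$ is surjective and has finite fibers.
\item Two classes $\xi,\xi'$ in the same fiber have a relative Rost invariant in $(\QQ/\ZZ)^s/R(G_\xi)$, where $G_\xi$ is the twisted group. It vanishes if and only if $\xi=\xi'$.
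\item If $G$ is semisimple with fundamental group $\mu$, the cup-product gives a surjection with finite fibers from $H^1(K,G)$ onto the Pontryagin dual of the locally compact group $H^1(K,\Hom(\mu,\QQ/\ZZ(2)))$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}[Corollary \ref{serre}]
A torsor under a connected linear $K$-group which has a zero-cycle of degree $1$ has a rational point.
\end{maincorollary}

We do not treat fields $K$ of positive characteristic. The restriction to dimension two is necessary: over a $3$-local field of characteristic $0$, an anisotropic $4$-fold Pfister form gives a nontrivial $\mathrm{Spin}_{16}$-torsor with trivial Rost invariant.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

In part \ref{p1} we show that torsors under simply connected groups are split by the maximal totally unramified extension $E/K$, whose Galois group is $\widehat\ZZ$. In part \ref{p2} we attach a discrete component group to any smooth affine group over $\OO_E$, and prove two forms of Lang's theorem for it.

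Part \ref{p3} contains the main point. The group $G(E)$ has a central extension which detects the Rost invariant. We show that the component groups of its parahoric subgroups are free on the vertices of the corresponding facets. For a chamber, the proof exhibits as many generators as the rank, which rules out any torsion coming from wild ramification.

In part \ref{p4} we deduce the main results. The use of component groups and Newton vectors is modelled on \cite{Kot85}, and the use of the central extension to compute $r_G$ comes from \cite{Gil00}.

\subsection*{Notations and conventions}
\addcontentsline{toc}{subsection}{Notations and conventions}

The field $K$ is as above, and $k$ may have any characteristic. We fix uniformizers $\varpi$ of $K$ and $t$ of $k$. Let $k_n/k$ be the unramified extension of degree $n$, and $K_n/K$ the unramified extension with residue field $k_n$. Set
$$E=\bigcup_nK_n,\qquad F=\bigcup_nk_n,\qquad \Gamma=\Gal(E/K)=\Gal(F/k)=\widehat\ZZ,$$
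and let $\sigma\in\Gamma$ be the Frobenius. Thus $E$ is a Henselian discrete valuation field with residue field $F$. The field $F$ is Henselian for a discrete valuation $v$ with algebraically closed residue field, so it is $C_1$. Finite extensions of $E$ are fields of the same kind. We write $\partial:K_2(E)\to F^\times$ for the tame symbol.

Let $\breve k$ be the completion of $F$. Let $\breve K\supseteq E$ be the complete field with uniformizer $\varpi$ and residue field $\breve k$. It is Kato's canonical lift if $\chr k>0$ \cite[Appendix]{Gal}, and $\breve k(\!(\varpi)\!)$ otherwise. The automorphism $\sigma$ extends to $\breve k$ and $\breve K$, and the fixed fields of $\sigma^n$ are $k_n$ and $K_n$.

A \emph{semilinear} automorphism of a scheme over $E$, $F$ or their rings of integers is an automorphism over a power of $\sigma$. Cocycles of $\Gamma$ are continuous, with values in discrete groups. We use the subgroups $U_H(\lambda)$ attached to a cocharacter $\lambda$ \cite[Sec. 2.1]{CGP15}, and the relative root systems of smooth connected affine groups \cite[App. C.2]{CGP15}.

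\subsection*{Reminders on the Rost invariant}
\addcontentsline{toc}{subsection}{Reminders on the Rost invariant}

Let $G$ be simply connected and absolutely almost simple over a field of characteristic $0$.

\textbf{Functoriality.} The invariant $r_G$ is killed by an integer depending only on $G$, and is compatible with homomorphisms of Dynkin index $1$ \cite{GMS03}. Under the twisting bijection $H^1(-,G_\xi)\cong H^1(-,G)$ it satisfies $r_G=r_{G_\xi}+r_G(\xi)$ \cite{Gil00}. Its restriction to $H^1$ of the center of $G$ is the cup-product with a fixed class \cite{GM17}. That restriction is therefore a homomorphism which commutes with corestrictions.

\textbf{The basic extension.} Central extensions of a simply connected semisimple group by the Zariski sheaf $K_2$ have no nontrivial automorphisms, and are classified by the Weyl- and Galois-invariant integral quadratic forms on the coroot lattice \cite{BD01}. Let $\cE_G$ be the extension of $G$ whose form is $1$ on short coroots. Its class in $H^2(B_\bullet G,K_2)$ lifts to the motivic cohomology group $H^4(B_\bullet G,\ZZ(2))$ of the simplicial classifying scheme. Pulling back the resulting \'etale class along a torsor gives its Rost invariant in $H^4(-,\ZZ(2))=H^3(-,\QQ/\ZZ(2))$, up to a universal sign \cite{EKLV98}.

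\section{The maximal totally unramified extension}\label{p1}

\subsection{Period and index}

We have $\cd E\leq2$. At the prime $\chr k$ this is a theorem of Kato \cite{Kat82}. Results like the next lemma are known (see \cite{Yam98}); we include a proof.

\begin{lemma}\label{perind}
Period and index coincide over every finite extension of $E$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{perind}]
Finite extensions of $E$ are of the same kind as $E$. By induction on the period, it suffices to show that a class $\alpha\in\Br E$ of prime order $p$ has index $p$. We may assume $\mu_p\subseteq E$. If $p\neq\chr k$, then $E(\varpi^{1/p})$ splits $\alpha$, because $\Br F=0$.

Let $p=\chr k$. We show that $\alpha\in K_2(E)/p$ is a symbol. Let $U^0=K_2(E)/p$, and for $i\geq1$ let $U^i$ be generated by $\{1+\mm^i,E^\times\}$. Put $c=p\,v_E(p)/(p-1)$, a multiple of $p$. We use the description of the graded pieces in \cite[Sec. 4 and 5]{BK86}. Since $\Omega^2_F=0$ and $\Br F=0$, it gives $U^{c+1}=0$ and the following.
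\begin{itemize}
\item The group $U^0/U^1$ consists of the classes $\{x,\varpi\}$ with $x$ a unit.
\item If $p\nmid i$, then $U^i/U^{i+1}$ consists of the classes $\{u,x\}$ with $u\in1+\mm^i$, for any fixed unit $x$ such that $\bar x\notin F^p$.
\item If $p\mid i$ and $i>0$, then it consists of the classes $\{u,\varpi\}$ with $u\in1+\mm^i$, and $\{u,x\}$ vanishes in it for all units $x$. If moreover $i<c$, then $\{1+x\varpi^i,\varpi\}$ vanishes in it when $\bar x\in F^p$.
\end{itemize}
We also have $\{1+a,1+b\}\equiv\pm\{1+ab,a\}$ modulo $U^{v_E(ab)+1}$, for nonzero $a,b\in\mm$.

Let $\alpha\in U^m\setminus U^{m+1}$. If $m=c$ we are done. Otherwise $\alpha\equiv\{u,w\}$ modulo $U^{m+1}$, in one of two ways:
\begin{enumerate}
\item[(i)] $p\nmid m$, $u=1+a$ with $v_E(a)=m$, and $w$ is a unit with $\bar w\notin F^p$;
\item[(ii)] $p\mid m$, $w\in\varpi(1+\mm)$, and $u=1+x\varpi^m$ (or $u=x$ if $m=0$) with $\bar x\notin F^p$.
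\end{enumerate}
Let $i>m$. Every class in $U^i/U^{i+1}$ has the form $\{u',w\}$ with $u'\in1+\mm^i$, or the form $\{u,w'\}$ with $w'\in1+\mm^{i-m}$. In case (i) use the first form if $p\nmid i$ and the second if $p\mid i$. In case (ii) do the opposite. Multiplying $u$ by $u'$ or $w$ by $w'$ preserves (i) and (ii). After finitely many such corrections, $\alpha=\{u,w\}$.
\end{proof}

\subsection{Simply connected groups}

\begin{proposition}\label{overE}
Let $G$ be a simply connected, absolutely almost simple $E$-group, with center $\mu$.
\begin{enumerate}
\item We have $H^1(E,G)=1$, and $H^1(E,G^{\ad})\to H^2(E,\mu)$ is bijective.
\item If $G$ is not of type $A$, it is isotropic.
\item If $G$ is isotropic, then $G(E)$ is generated by its relative root groups.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{overE}]
Outside type $E_8$, these statements hold over any field of characteristic $0$ and cohomological dimension at most $2$ over whose finite extensions period and index coincide. See \cite[Th. 1.2 and 2.1]{CTGP04} for (1.) and (2.). For (3.), one has $G(E)/R=1$ by \cite[Th. 4.5]{CTGP04}, and $G(E)/R$ is the Whitehead group by \cite[Th. 7.2]{Gil09}.

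In type $E_8$ it suffices to show that $H^1(E,G)=1$ for split $G$, since every form is then split. Let $E_\infty$ be obtained from $E$ by adjoining the $30^n$-th roots of $1$, of $\varpi$ and of a lift of $t$, for all $n$. We claim that $\cd_\ell E_\infty\leq1$ for $\ell=2,3,5$. If $\ell\neq\chr k$, the value group is $\ell$-divisible and the residue field is $C_1$. If $\ell=\chr k$, the completion is perfectoid, so $E_\infty$ has the Galois group of a field of characteristic $\ell$. This proves the claim, and $H^1(E_\infty,G)=1$ by \cite[Sec. 4]{Ser95}.

The extension $E_\infty/E$ is a tower of cyclic extensions of degrees $2$, $3$ and $5$. Over a field of cohomological dimension at most $2$, a $G$-torsor split by such a cyclic extension is trivial \cite{Gil01}. We conclude by descending the tower.
\end{proof}

\section{Component groups}\label{p2}

\subsection{Smooth affine groups over the residue field}

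A smooth connected affine $F$-group is \emph{quasi-reductive} if it has no nontrivial split unipotent normal subgroup. Louren\c{c}o \cite{Lou22} extended Bruhat--Tits theory to such groups. We need the following statements. The third is a formal consequence of the second, as in \cite[5.2.11--5.2.12]{BT84}.

\begin{theorem}[Bruhat--Tits, Louren\c{c}o]\label{BTL}
Let $M$ be a quasi-reductive $F$-group, and $Z$ the centralizer of a maximal split torus.
\begin{enumerate}
\item The group $Z$ is quasi-reductive. The subgroup of $Z(F)$ on which all characters have valuation $0$ is the group of $\OO_F$-points of a smooth affine model of $Z$. Write $Z(F)^0$ for the points of the identity component of this model.
\item The root datum of $M(F)$ has a discrete valuation compatible with $v$. Semilinear automorphisms of $M$ act on the associated building $\cB(M)$. For each facet, the \emph{parahoric subgroup} generated by $Z(F)^0$ and by the root elements fixing the facet is the group of $\OO_F$-points of a smooth affine model of $M$ with connected fibers. It meets $Z(F)$ in $Z(F)^0$.
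\item Let $M(F)^0$ be the subgroup generated by all parahoric subgroups, or equivalently by $Z(F)^0$ and the root groups. It is transitive on alcoves, and the stabilizer of a facet in $M(F)^0$ is its parahoric subgroup. The group $(Z(F)\cap M(F)^0)/Z(F)^0$ is the translation subgroup of the affine Weyl group.
\end{enumerate}
\end{theorem}

The translation subgroup is free, with a basis indexed by the simple relative roots. The basis element attached to $a$ is the product of the reflections in two adjacent walls. It is thus represented in the subgroup generated by the root groups of $\pm a$. The subgroup $Z(F)^0$ is functorial in $Z$, because homomorphisms extend to the models in (1.).

\begin{definition}
Let $H$ be a smooth affine $F$-group, $R$ the maximal split unipotent normal subgroup of $H^\circ$, and $M=H^\circ/R$. We write $H(F)^0$ for the inverse image of $M(F)^0$ under the surjection $H^\circ(F)\to M(F)$.
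\end{definition}

This subgroup is stable under all semilinear automorphisms of $H$, so it is normal in $H(F)$.

\begin{lemma}\label{gen}
Let $Z_H$ be the centralizer of a maximal split torus $S$ of $H$, and $\lambda$ a cocharacter of $S$ with the same centralizer. Then $H(F)^0$ is generated by $Z_H(F)^0$ and $U_H(\pm\lambda)(F)$. The quotient $(Z_H(F)\cap H(F)^0)/Z_H(F)^0$ is the translation subgroup of the affine Weyl group of $M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{gen}]
As a variety, $R=U_R(-\lambda)\times Z_R(S)\times U_R(\lambda)$ \cite[Sec. 2.1]{CGP15}. Each factor is a retract of an affine space. It therefore has no nontrivial wound quotient, and is split. So $Z_H^\circ$ and $U_H(\pm\lambda)$ surject on $F$-points onto their analogues in $M$, and $Z_R(S)$ is the maximal split unipotent normal subgroup of $Z_H^\circ$. Now apply Theorem \ref{BTL}.3.
\end{proof}

\subsection{Two forms of Lang's theorem}

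\begin{situation}\label{pair}
Let $\cG$ be a smooth affine $\OO_E$-group with special fiber $H$. Let $\tH$ be either $H$ or a central extension of $H$ by $\Gm$. Set
$$\bP=\cG(\OO_E)\times_{H(F)}\tH(F).$$
The projection $\bP\to\tH(F)$ is surjective, and its kernel is the congruence subgroup of $\cG(\OO_E)$. We write $\bP^0$ for the inverse image of $\tH(F)^0$, and $\pi_0(\bP)=\bP/\bP^0$. The groups $R$ and $M$ are those attached to $\tH$.
\end{situation}

\begin{proposition}\label{lang1}
Consider Situation \ref{pair}, and assume $(\cG,\tH)$ is defined over $\OO_K$. Then the map $H^1(\Gamma,\bP)\to H^1(\Gamma,\pi_0(\bP))$ has trivial kernel.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lang1}]
A class in the kernel is represented by a cocycle $c$ with values in $\bP^0$. Both $\sigma$ and $c_\sigma\sigma$ have finite orbits on $\cB(M)$, so each stabilizes a facet. By Lang's theorem for the special fiber of the parahoric model, each stabilizes an alcove. Conjugating by $\bP^0$, we may assume it is the same alcove.

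The image of $c$ in $M(F)$ then lies in the parahoric subgroup of this alcove. It is a coboundary by Lang's theorem and Hensel's lemma. Since $R$ is split over $k$, we have $H^1(\Gamma,R(F))=1$. So we may assume that $c$ is a cocycle of some $\Gal(K_n/K)$ in the congruence subgroup of $\cG(\OO_{K_n})$. That group is complete for a filtration whose quotients are $k_n$-vector spaces with semilinear action. Hence $c$ is a coboundary.
\end{proof}

\begin{proposition}\label{lang2}
Consider Situation \ref{pair}. Let $\Pi$ be a group containing $\bP$ as a normal subgroup, and acting semilinearly on $(\cG,\tH)$ compatibly with conjugation. Let $\varphi,s\in\Pi$ be commuting elements such that:
\begin{itemize}
\item $\varphi$ lies over $\sigma$, and $s$ acts as the Frobenius of a form of $(\cG,\tH)$ over $\OO_{K_n}$;
\item $\varphi^ns^{-1}$ belongs to $\bP$ and has finite order in $\pi_0(\bP)$.
\end{itemize}
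Then there exist $h\in\bP^0$ and $m\geq1$ such that $(h\varphi)^{nm}=s^m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lang2}]
Multiply $\varphi$ by an element of $\bP^0$ so that it stabilizes an alcove of $\cB(M)$. Replace $(n,s)$ by a suitable $(nm,s^m)$. We may then assume that $s$ commutes with $\varphi$, that $s$ stabilizes the alcove, and that $c=\varphi^ns^{-1}$ lies in $\bP^0$. So $c$ lies in the stabilizer $\bI$ of the alcove in $\bP^0$.

Let $\mathcal M$ be the parahoric model of the alcove. Define $\breve\bI$ like $\bI$, using points over $\OO_{\breve K}$, $\breve k$ and $\OO_{\breve k}$. It is a successive extension of $\mathcal M(\OO_{\breve k})$, of $R(\breve k)$ and of the congruence subgroup of $\cG(\OO_{\breve K})$. The map $g\mapsto g^{-1}s(g)$ is surjective on each of them. For the first, use Lang's theorem and completeness. For the others, use the surjectivity of $\sigma^n-1$ on $\breve k$ and completeness. Hence $s(g)=gc$ for some $g\in\breve\bI$.

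Put $h=g\varphi(g)^{-1}$. Since $\varphi(c)=c$, we have $s(h)=h$, so $h\in\bI$. Finally $\varphi^n(g)=c\,s(g)c^{-1}=cg$, and therefore
$$(h\varphi)^n=g\,\varphi^n(g)^{-1}\,cs=s.\qedhere$$
\end{proof}

\section{Parahoric subgroups}\label{p3}

\begin{situation}\label{iso}
Let $G$ be a simply connected, absolutely almost simple, isotropic $E$-group. Let $S$ be a maximal split torus, of dimension $r\geq1$, with centralizer $Z$ and normalizer $N$. Let
$$1\to F^\times\to\bG\to G(E)\to1$$
be the pushout of $\cE_G(E)$ along $\partial$. Since $\cE_G$ is canonical and rigid, semilinear automorphisms of $G$ act on $\bG$.
\end{situation}

We keep Situation \ref{iso} throughout this part.

\subsection{The central extension}

The first lemma is the residual construction of \cite[Sec. 12]{BD01}.

\begin{lemma}\label{residual}
Let $\cG$ be a smooth affine model of a closed subgroup of $G$, with special fiber $H$. There is a central extension $\tH$ of $H$ by $\Gm$ such that the inverse image of $\cG(\OO_E)$ in $\bG$ is the group $\bP$ of Situation \ref{pair}. The construction is functorial in $\cG$ and compatible with semilinear automorphisms of $G$.
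\end{lemma}

\begin{proof}[Proof of Lemma \ref{residual}]
Let $A$ be a local ring of a smooth $\OO_E$-scheme at a point of the special fiber. The Gersten complex of $A$ for $K_2$ is exact \cite{Blo86}. Hence $H^1(A[1/\varpi],K_2)=0$, and the residue gives an exact sequence
$$K_2(A)\to H^0(A[1/\varpi],K_2)\to(A/\varpi)^\times\to1.$$
So the $K_2$-torsor $\cE_G$ is trivial on the generic fiber of a neighborhood of each point of $H$. The residues of its transition functions define a $\Gm$-torsor $\tH$ on $H$. The same construction on powers of $\cG$ makes it multiplicative. By the exact sequence, a transition function is locally the sum of an element of $K_2(A)$ and a symbol $\{f,\varpi\}$ with $f\in A^\times$. Its residue therefore commutes with evaluation at $\OO_E$-points, which gives the description of $\bP$.
\end{proof}

The reduction to $\SL_2$ in the next proof is in the spirit of \cite{Del96,Pra04}.

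\begin{lemma}\label{primitive}
The commutator subgroup of $\bG$ contains an element of $F^\times$ of valuation $1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{primitive}]
We first construct a finite extension $E'/E$ and a homomorphism $\iota:\Res_{E'/E}\SL_2\to G$ which has Dynkin index $1$ on each geometric factor.

Let $a$ be the highest relative root. The space $\mathfrak g_a$ is killed by all positive relative root spaces. So it is an absolutely irreducible $Z$-module, whose highest weight is the highest absolute root. It follows that $\mathfrak g_{-a}\oplus[\mathfrak g_a,\mathfrak g_{-a}]\oplus\mathfrak g_a$ is an absolutely simple $3$-graded Lie algebra. A nonzero $X\in\mathfrak g_a$ belongs to an $\mathfrak{sl}_2$-triple $(X,da^\vee,Y)$. The product $\frac12[[x,Y],y]$ makes $\mathfrak g_a$ a central simple Jordan algebra with unit $X$, and this Lie algebra is its Tits--Kantor--Koecher algebra \cite[Ch. VIII]{Jac68}.

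A general element of this Jordan algebra generates an \'etale subalgebra, which over $\overline E$ is spanned by orthogonal primitive idempotents. Primitive idempotents are the highest weight vectors, up to the structure group, so they are long root vectors of $\mathfrak g$. Orthogonal idempotents give commuting $\mathfrak{sl}_2$-triples. A field factor $E'$ of the \'etale subalgebra thus gives a subalgebra $\mathfrak{sl}_2(E')\subseteq\mathfrak g$, which integrates to the required $\iota$.

The extension $\iota^*\cE_G$ has the same quadratic form as the extension deduced from $\cE_{\SL_2}$ over $E'$ by the norm on $K_2$. So the two are isomorphic. The commutator subgroup of $\cE_{\SL_2}(E')$ contains all Steinberg symbols. Hence that of $\bG$ contains
$$\partial N_{E'/E}K_2(E')=N_{F'/F}(F'^\times),$$
where $F'$ is the residue field of $E'$. The norm of a uniformizer of $F'$ has valuation $1$, because the residue field of $F$ is algebraically closed.
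\end{proof}

\subsection{The building and its integral models}

The root datum of an isotropic simple group over a complete discrete valuation field has a valuation compatible with that of the field, with no condition on the residue field. This is due to Bruhat and Tits \cite{BT72} for classical groups, and was completed for exceptional groups in \cite{MSV14,Str14}. Since $E$ is Henselian, the valuation over the completion of $E$ restricts to one on the root datum of $G(E)$. It is discrete and unique up to equipollence, so semilinear automorphisms of $G$ act on the associated building $\cB$. A subgroup of $G(E)$ is bounded if and only if it fixes a point of $\cB$ \cite[Ch. II]{Rou77}.

By Proposition \ref{overE}.3, the group $N(E)$ acts on the apartment of $S$ through the affine Weyl group. So the closure of a chamber $C$ of this apartment is a simplex, and is a strict fundamental domain for $G(E)$ \cite[6.5]{BT72}. We use the following notation.
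\begin{itemize}
\item $\Delta$ is the set of the $r+1$ vertices of $C$, and $J_x\subseteq\Delta$ is the set of vertices of a face $x$. We count $C$ among its faces.
\item For $j\in\Delta$, $y_j$ is the face opposite to $j$, $s_j$ is the reflection in its wall, and $a_j$ is a relative root parallel to this wall and increasing towards $C$.
\item $P_x\subseteq G(E)$ is the stabilizer of $x$, and $\bP_x\subseteq\bG$ is its inverse image.
\item $Z^b\subseteq Z(E)$ is the pointwise stabilizer of the apartment, and $\bZ\subseteq\bG$ is its inverse image.
\end{itemize}
The group $P_x$ is generated by $Z^b=Z(E)\cap P_x$ and by the root elements which fix $x$. The group $W_x=(N(E)\cap P_x)/Z^b$ is generated by the $s_j$ with $j\notin J_x$.

\begin{lemma}\label{models}
There is a unique smooth affine model $\cG_x$ of $G$ such that $\cG_x(\OO_E)=P_x$ and the $F$-points are dense in the special fiber $H_x$. It is functorial for inclusions of the groups $P_x$ and for semilinear automorphisms.
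\end{lemma}

\begin{proof}[Proof of Lemma \ref{models}]
The stabilizer of a vertex is a maximal bounded subgroup. It is therefore the full stabilizer of any lattice it preserves in a faithful representation. Taking direct sums, each $P_x$ is the stabilizer of a lattice $\Lambda$. Take the group smoothening \cite[7.1]{BLR90} of the closure of $G$ in $\mathrm{GL}(\Lambda)$. Then remove the components of the special fiber which have no $F$-point. The result is affine, as a dilatation of an affine scheme. Its $F$-points are dense in the special fiber because $F$ is Henselian.

For any model as in the statement, density and Hensel's lemma show that its coordinate ring is $\{f\in E[G]: f(P_x)\subseteq\OO_E\}$. This gives uniqueness and functoriality.
\end{proof}

By Lemmas \ref{residual} and \ref{models}, the groups $P_x$ and $\bP_x$ are as in Situation \ref{pair}. The torus $S$ extends to a closed split torus $\mathcal S$ of $\cG_x$. Write $\overline S$ for its special fiber, and $\widetilde S\subseteq\tH_x$ for the inverse image, a split torus of dimension $r+1$.

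The centralizer of $\mathcal S$ in $\cG_x$ is a smooth model of $Z$ with integral points $Z^b$. After removing the components without $F$-points it is independent of $x$, by the uniqueness argument above. So $\bZ$ is also as in Situation \ref{pair}. The torus $\widetilde S$ is central in the corresponding $F$-group, because commutators define a homomorphism from that group to the lattice $X^*(\overline S)$. In particular $\OO_F^\times\subseteq\bZ^0$.

Fix a regular cocharacter $\lambda$ of $S$. The groups $U_{\cG_x}(\pm\lambda)$ are smooth, and their special fibers lift canonically to $\tH_x$. This gives lifts $\bU_x^\pm\subseteq\bP_x$ of $U_G(\pm\lambda)(E)\cap P_x$.

\subsection{Component groups of parahoric subgroups}

\begin{lemma}\label{walls}
Let $x$ be a face of $C$, and set $T_j=\ker(\pi_0(\bZ)\to\pi_0(\bP_{y_j}))$ for $j\in\Delta$.
\begin{enumerate}
\item The torus $\widetilde S$ is maximal split in $\tH_x$, and the relative Weyl group of $\tH_x^\circ$ is $W_x$.
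\item The group $\bP_x^0$ is generated by $\bZ^0$ and $\bU_x^\pm$. In particular $\bP_y^0\subseteq\bP_x^0$ if $x$ is a face of $y$.
\item The group $T_j$ is infinite cyclic, and $s_j$ acts on it by $-1$.
\item The map $\pi_0(\bZ)\to\pi_0(\bP_x)$ is surjective. Its kernel is generated by the $T_j$ with $j\notin J_x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{walls}]
\textbf{1.} It suffices to treat $\overline S\subseteq H_x$. Split tori of $H_x$ lift to $\cG_x$ by Henselianity, so $\overline S$ is maximal. The normalizer of $\mathcal S$ is smooth, so the relative Weyl group is contained in $W_x$. Conversely, each $s_j$ with $j\notin J_x$ is represented by a product of root elements of $P_x$, and these reduce into $H_x^\circ$.

\textbf{2.} Modulo the congruence subgroup, this is Lemma \ref{gen}. The congruence subgroup lies in the big cell attached to $\lambda$, so it is contained in $\bU_x^-\bZ^0\bU_x^+$.

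\textbf{3.--4.} Surjectivity follows from (2.), since $\bP_x$ is generated by $\bZ$ and $\bU_x^\pm$. By Lemma \ref{gen}, the kernel is the translation group of the quasi-reductive quotient of $\tH_x^\circ$. By (1.), the simple roots of that quotient are proportional to the $a_j$ with $j\notin J_x$. For $x=y_j$ this proves (3.).

In general, the basis element indexed by $j$ is represented by a product of root elements in the directions $\pm a_j$. By smoothness, they lift to root elements of $G(E)$ in the same directions which fix $x$. These also fix $y_j$, which lies on the same wall. So the basis element lies in $T_j$. Conversely $T_j$ lies in the kernel by (2.).
\end{proof}

\begin{theorem}\label{free}
The group $\pi_0(\bZ)$ is the direct sum of the $T_j$. There are generators $t_j$ of $T_j$ and integers $n_j\geq1$ such that the class of $t\in F^\times$ is $\sum_jn_jt_j$. Hence for each face $x$ of $C$ we have a surjection
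$$\kappa_x:\bP_x\to\ZZ^{J_x}$$
with kernel $\bP_x^0$, such that $\kappa_x(z)=v(z)(n_j)_{j\in J_x}$ for $z\in F^\times$. These maps are compatible with the projections attached to inclusions of faces. A semilinear automorphism of $G$ which stabilizes $x$ acts on $\ZZ^{J_x}$ through its permutation of $J_x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{free}]
\textbf{Generation.} The subgroups $T_j$ are normal. Let $Q$ be the quotient of $\pi_0(\bZ)$ by their product. Lemma \ref{walls} gives compatible surjections $\bP_x\to Q$. The building is simply connected and $\overline C$ is a strict fundamental domain, so $\bG$ is the colimit of the groups $\bP_x$. We obtain a surjection $f:\bG\to Q$.

Every root element of $G(E)$ fixes a point of the apartment, so it is $N(E)$-conjugate to a root element in some $P_x$. By Lemma \ref{walls}.2 it has a lift in $\ker f$. Proposition \ref{overE}.3 then gives $Q=f(F^\times)$. In particular $Q$ is abelian, so $f$ kills an element of valuation $1$ by Lemma \ref{primitive}. It also kills $\OO_F^\times$. Hence $Q=1$.

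\textbf{Independence.} The torus $\widetilde S$ is central in the $F$-group attached to $\bZ$. Taking determinants on the weight spaces of a faithful representation, we see that the characters of this group restrict onto a subgroup of finite index in $X^*(\widetilde S)$. Their valuations define a homomorphism
$$w:\pi_0(\bZ)\to X_*(\widetilde S)\otimes\QQ$$
whose image has rank $r+1$. Since $\pi_0(\bZ)$ is generated by $r+1$ elements $t_j$, the $w(t_j)$ are linearly independent. For $i\neq j$ we get $[T_i,T_j]\subseteq T_i\cap T_j=1$. So $\pi_0(\bZ)$ is free abelian on the $t_j$.

\textbf{The center.} The reflection $s_j$ negates $w(t_j)$ and fixes the central line of $X_*(\widetilde S)\otimes\QQ$. So the image of $w(t_j)$ in $X_*(S)\otimes\QQ$ is a nonzero multiple of $a_j^\vee$. The class $\sum n_jt_j$ of $t$ is nonzero and maps to $0$ there. Any $r$ of the $a_j^\vee$ are independent, so all $n_j$ are nonzero. We choose the signs of the $t_j$ to make them positive. The maps $\kappa_x$ now come from Lemma \ref{walls}.4.

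\textbf{Automorphisms.} We have $\pi_0(\bZ)=\pi_0(\bP_C)$. A semilinear automorphism which stabilizes $C$ permutes the $T_j$ and fixes the class of $t$, so it permutes the $t_j$. One which stabilizes $x$ can be made to stabilize $C$ by composing with an element of $P_x$. That element acts trivially on $J_x$ and on the abelian group $\pi_0(\bP_x)$.
\end{proof}

\section{Torsors over two-dimensional local fields}\label{p4}

\subsection{Simply connected groups}

\begin{situation}\label{overK}
Let $G$ be a simply connected, absolutely almost simple $K$-group such that $G_E$ is isotropic. We apply part \ref{p3} to $G_E$, and work in the group $\bG\rtimes\sigma^\ZZ$. All elements of the coset $\bG\sigma$ induce the same permutation of the set $\Delta$ of types of vertices. We call it $\sigma$.
\end{situation}

By Proposition \ref{overE}.1 we have $H^1(K,G)=H^1(\Gamma,G(E))$. A class $\xi$ is thus represented by an element $\tau\in\bG\sigma$ such that
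\begin{equation}\label{rep}
\tau^n=z\sigma^n\qquad\text{for some }n\geq1\text{ and }z\in F^\times.
\end{equation}
We always take $n$ sufficiently divisible. Then $\sigma^n$ commutes with $\tau$, so $z\in k^\times$. Conjugating $\tau$ by $\bG$ or multiplying it by $F^\times$ does not change $\xi$. The boundary of $\xi$ in $H^2(\Gamma,F^\times)=\Br k=\QQ/\ZZ$ is $\delta(\xi)=v(z)/n$.

\begin{lemma}\label{rost}
There is an isomorphism $\inv:H^3(K,\QQ/\ZZ(2))\to\QQ/\ZZ$ such that $\delta=\inv\circ\, r_G$ in Situation \ref{overK}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rost}]
We follow \cite{Gil00}. In \'etale motivic cohomology we have $H^2(E,\ZZ(2))=K_2(E)$. Also $H^i(E,\ZZ(2))=0$ for $i\geq3$, by Hilbert's theorem 90 in weight $2$ and because $\cd E\leq2$. The Hochschild--Serre spectral sequence gives a map
$$\theta:H^4(K,\ZZ(2))\to H^2(\Gamma,K_2(E))\xrightarrow{v\circ\partial}H^2(\Gamma,\ZZ)=\QQ/\ZZ.$$
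Let $\tilde t$ lift $t$. By \cite{Kat80,Kat82}, the map $\chi\mapsto\chi\cup\{\tilde t,\varpi\}$ is an isomorphism $H^2(\Gamma,\ZZ)\to H^4(K,\ZZ(2))$. Its composite with $\theta$ is $\pm1$, so $\theta$ is an isomorphism.

A cocycle of $\Gal(K_n/K)$ defines a map from the \v Cech nerve of $K_n/K$ to $B_\bullet G$. Pull back the motivic class of $\cE_G$ along this map. Its image in $H^2(\Gal(K_n/K),K_2(K_n))$ is the boundary of the cocycle for $\cE_G$. Its image in \'etale cohomology is the Rost invariant. Hence $\delta=\pm\theta\circ r_G$ with a universal sign, and we set $\inv=\pm\theta$.
\end{proof}

\begin{definition}
Consider Situation \ref{overK}. Let $\varphi\in\bG\sigma$ stabilize a face $x$ of $C$. Its \emph{Newton vector} is
$$\nu_x(\varphi)=\tfrac1n\,\kappa_x(\varphi^n\sigma^{-n})\in\QQ^{J_x},$$
where $n$ is such that $\sigma^n$ fixes $C$ pointwise and commutes with $\varphi$.
\end{definition}

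This vector is independent of $n$, invariant under $\sigma$, and compatible with projections. Write $u^\natural$ for the average of a vector $u$ under $\sigma$. Theorem \ref{free} gives
\begin{equation}\label{newton}
\nu_x(g\varphi)=\nu_x(\varphi)+\kappa_x(g)^\natural\qquad(g\in\bP_x).
\end{equation}
An invariant vector lies in $(\ZZ^{J_x})^\natural$ if and only if the sum of its coordinates over each $\sigma$-orbit is an integer.

\begin{theorem}\label{injective}
Let $G$ be a simply connected, absolutely almost simple $K$-group. Then $r_G$ is injective on $H^1(K,G)$, and this set is finite.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{injective}]
By twisting, it suffices to show that $r_G$ has trivial kernel for every $G$. Finiteness then follows because $r_G$ has finite order.

\textbf{Case $G_E$ is isotropic.} Let $\xi$ be in the kernel, represented by $\tau$ as in \eqref{rep}. By Lemma \ref{rost}, $n$ divides $v(z)$, so $z$ is a norm from $k_n$. Multiplying $\tau$ by an element of $k_n^\times$, we may assume $\tau^n=\sigma^n$.

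Both $\sigma$ and $\tau$ have finite orbits on $\cB$, so they stabilize facets $x$ and $x'$ respectively. Choose $S$ and $C$ so that $x$ is a face of $C$. Conjugating $\tau$, we may assume that $x'$ is also a face of $C$. Then $\nu_x(\sigma)=0$ and $\nu_{x'}(\tau)=0$.

Let $y$ be the face with vertex set $J_x\cup J_{x'}$. Choose $\varphi\in\bG\sigma$ stabilizing $C$. It stabilizes $x$, $x'$ and $y$, so it lies in both $\bP_x\sigma$ and $\bP_{x'}\tau$. By \eqref{newton}, the coordinates of $\nu_y(\varphi)$ have an integral sum over each orbit in $J_x$, and over each orbit in $J_{x'}$. Multiplying $\varphi$ by an element of $\bP_y$, we can therefore arrange $\nu_y(\varphi)=0$. This means $\varphi^n\sigma^{-n}\in\bP_y^0$. By Proposition \ref{lang2}, after multiplying by an element of $\bP_y^0$ and increasing $n$, we have
$$\varphi^n=\sigma^n=\tau^n.$$

Now $\varphi\sigma^{-1}$ defines a cocycle of $\Gamma$ in $\bP_x$. The module $\pi_0(\bP_x)=\ZZ^{J_x}$ is a permutation lattice, so its $H^1$ vanishes. By Proposition \ref{lang1}, $\varphi$ is conjugate to $\sigma$ under $\bP_x$. Apply the same argument to $\bP_{x'}$, with the $\OO_K$-form defined by $\tau$. It shows that $\varphi$ is conjugate to $\tau$. Hence $\tau$ is conjugate to $\sigma$, and $\xi$ is trivial.

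\textbf{Case $G_E$ is anisotropic.} By Proposition \ref{overE}.2, $G$ has type $A$. It suffices to embed it with Dynkin index $1$ in an isotropic group $G'$, so that $H^1(K,G)\to H^1(K,G')$ has trivial kernel. If $G=\SL_1(A)$, take $G'=\SL_2(A)$. Both sets are $K^\times/\Nrd A^\times$.

Otherwise $G=\SU(h)$, where $h$ is a hermitian form of rank $1$ over an algebra $B$ with an involution of the second kind. Take $G'=\SU(h\perp\mathbb H)$, with $\mathbb H$ the hyperbolic plane over $B$. It has the Levi subgroup
$$L=\{(g,c)\in\mathrm U(h)\times\mathrm{GL}_1(B):\ \Nrd(g)\Nrd(c)=\overline{\Nrd(c)}\},$$
and $H^1(K,L)\to H^1(K,G')$ is injective. The group $G$ is the kernel of $L\to\mathrm{GL}_1(B)$. This map is surjective on $K$-points, because $\Nrd\mathrm U(h)(K)=\{\bar u/u: u\in\Nrd B^\times\}$ by \cite[Prop. 6.1]{Mer96}. So $H^1(K,G)\to H^1(K,L)$ has trivial kernel.
\end{proof}

\begin{theorem}\label{image}
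Consider Situation \ref{overK}, and let $\varphi_0\in\bG\sigma$ stabilize $C$. For a $\sigma$-orbit $O\subseteq\Delta$, set
$$N_O=\sum_{j\in O}n_j,\qquad\beta_O=\sum_{j\in O}\nu_C(\varphi_0)_j\in\QQ/\ZZ.$$
\begin{enumerate}
\item The map $\inv\circ\, r_G$ is a bijection from $H^1(K,G)$ onto $\{\alpha\in\QQ/\ZZ: N_O\alpha=\beta_O\text{ for some }O\}$.
\item If $G$ is split, this is the set described in Theorem \ref{B}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{image}]
\textbf{1.} Let $\tau$ satisfy \eqref{rep}. After conjugation it stabilizes a face $x$ of $C$. Then $\tau\in\bP_x\varphi_0$ and $\nu_x(\tau)=\frac{v(z)}n(n_j)_{j\in J_x}$. Summing \eqref{newton} over an orbit $O\subseteq J_x$ gives $N_O\,v(z)/n=\beta_O$ in $\QQ/\ZZ$.

Conversely, let $\alpha\in\QQ$ satisfy $N_O\alpha\equiv\beta_O$, and let $x$ be the face with $J_x=O$. By \eqref{newton} there is $\varphi\in\bP_x\varphi_0$ with $\nu_x(\varphi)=\alpha(n_j)_{j\in O}$. For $n$ sufficiently divisible, set $s=t^{n\alpha}\sigma^n$. Then $\varphi^ns^{-1}\in\bP_x^0$. Proposition \ref{lang2} gives $\tau\in\bG\sigma$ with $\tau^{nm}=t^{nm\alpha}\sigma^{nm}$, whose class has invariant $\alpha$. Injectivity is Theorem \ref{injective}.

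\textbf{2.} Take $S$ split over $K$ and $\varphi_0=\sigma$. The orbits are singletons and all $\beta_O$ vanish. The $\cG_x$ are the usual parahoric models of a split group. So $\pi_0(\bZ)=X_*(\widetilde S)$, and $t_j$ maps to $\pm a_j^\vee$ in $X_*(S)$. The class of $t$ is primitive in $X_*(\widetilde S)$. Hence $(n_j)$ is the primitive positive relation among the $a_j^\vee$. Its entries are $1$ and the coefficients of the coroot of the highest root.

The orders which occur are therefore the integers from $1$ to $1$, $2$, $3$, $4$ and $6$ in the five columns of the table. Summing Euler's function gives the stated cardinalities.
\end{proof}

\subsection{Reductive groups}

\begin{proposition}\label{tits}
Let $G$ be a simply connected semisimple $K$-group with center $\mu$. The boundary map $H^1(K,G^{\ad})\to H^2(K,\mu)$ is surjective.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tits}]
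By Shapiro's lemma we may assume $G$ is absolutely almost simple. Fix a $\mu$-gerbe. Let $\mathcal X$ be the gerbe of $G^{\ad}$-torsors equipped with an equivalence between their gerbe of lifts and the given one. We need an object of $\mathcal X$ over $K$.

By Proposition \ref{overE}.1 there is an object $X$ over $E$. Its automorphism group $G'$ is an inner form of $G_E$. As $H^1(E,G')=1$, the object $X$ is unique up to isomorphism. So the semilinear automorphisms of $X$ form an extension
$$1\to G'(E)\to\Pi\to\sigma^\ZZ\to1.$$
A model of $X$ over some $K_n$ gives an element $s\in\Pi$ over $\sigma^n$, and every element of $\Pi$ commutes with a power of $s$. By Galois descent, it suffices to find $\varphi\in\Pi$ over $\sigma$ such that $\varphi^{nm}=s^m$ for some $m$. We use Proposition \ref{lang2} with $\tH=H$, replacing $s$ by a power when needed.

\textbf{Case $G'$ is anisotropic.} The group $P=G'(E)$ is bounded, by the theorem of Bruhat, Tits and Rousseau \cite{Rou77}. So it has a model as in the proof of Lemma \ref{models}. The special fiber contains no nontrivial split torus, so $\pi_0(P)$ is finite by Theorem \ref{BTL}.1. Proposition \ref{lang2} applies to any $\varphi$ over $\sigma$.

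\textbf{Case $G'$ is isotropic.} Apply part \ref{p3} to $G'$. Choose $\varphi$ over $\sigma$ stabilizing $C$, and a face $x$ whose vertices form a single $\varphi$-orbit. We may assume that $s$ stabilizes $x$ and commutes with $\varphi$. Then $c=\varphi^ns^{-1}\in P_x$ is fixed by $\varphi$. Let $\tilde c\in\bP_x$ be a lift.

The vector $\varphi\kappa_x(\tilde c)-\kappa_x(\tilde c)$ is a multiple of $(n_j)_{j\in J_x}$ whose coordinates have sum $0$. So it vanishes. Since $J_x$ is a single orbit, $\kappa_x(\tilde c)$ is a rational multiple of $(n_j)_{j\in J_x}$. A power of $c$ thus lies in the image of $\bP_x^0$. This image is contained in $P_x^0$, by Lemma \ref{gen} and the functoriality of $Z(F)^0$. So Proposition \ref{lang2} applies to $P_x$ and the stabilizer of $x$ in $\Pi$.
\end{proof}

Let $G$ be a connected reductive $K$-group. Let $Z_G$ and $Z^{\ssc}$ be the centers of $G$ and $G^{\ssc}$. The groups $H^i_{\ab}(K,G)$ are the hypercohomology of $[Z^{\ssc}\to Z_G]$, with $Z_G$ in degree $0$. By \cite{Bor98} there is an exact sequence of pointed sets
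\begin{equation}\label{borovoi}
H^0_{\ab}(K,G)\to H^1(K,G^{\ssc})\to H^1(K,G)\xrightarrow{\ab}H^1_{\ab}(K,G).
\end{equation}
Its first map factors through $H^1(K,Z^{\ssc})$, and the fibers of the second are the orbits of the resulting action of $H^0_{\ab}(K,G)$. Twisting by $\xi$ translates $\ab$ by $\ab(\xi)$.

Write $G^{\ssc}=\prod_{i=1}^s\Res_{L_i/K}G_i$ with $G_i$ absolutely almost simple. Each $L_i$ is a two-dimensional local field. By Theorem \ref{injective}, the Rost invariants of the $G_i$ define an injection with finite image
$$r:H^1(K,G^{\ssc})\to\bigoplus_iH^3(L_i,\QQ/\ZZ(2))=(\QQ/\ZZ)^s.$$
Its composite $\rho$ with the first map of \eqref{borovoi} is a homomorphism which commutes with corestrictions, and $R(G)$ is the image of $\rho$. By \cite{GM17}, $\rho$ depends only on the Tits class, which is unchanged by twisting by a $G^{\ssc}$-torsor. The twisting formula then gives $r(\gamma\cdot\eta)=r(\eta)+\rho(\gamma)$ for $\gamma\in H^0_{\ab}(K,G)$.

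If $\ab(\xi)=\ab(\xi')$, the twist of $\xi'$ by $\xi$ lifts to a class $\eta\in H^1(K,G_\xi^{\ssc})$. The \emph{relative Rost invariant} of $(\xi,\xi')$ is $r(\eta)$ modulo $R(G_\xi)$. By the last formula it does not depend on $\eta$.

\begin{theorem}\label{reductive}
Let $G$ be a connected reductive $K$-group.
\begin{enumerate}
\item The map $\ab:H^1(K,G)\to H^1_{\ab}(K,G)$ is surjective and has finite fibers.
\item Two classes in the same fiber are equal if and only if their relative Rost invariant vanishes.
\item If $G$ is semisimple with fundamental group $\mu$, the cup-product identifies $H^1_{\ab}(K,G)$ with the Pontryagin dual of $H^1(K,\Hom(\mu,\QQ/\ZZ(2)))$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{reductive}]
\textbf{1.} The fiber through $\xi$ is a quotient of the finite set $H^1(K,G_\xi^{\ssc})$. For surjectivity, use the exact sequence
$$H^1(K,Z_G)\to H^1_{\ab}(K,G)\to H^2(K,Z^{\ssc})\to H^2(K,Z_G).$$
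Let $\gamma\in H^1_{\ab}(K,G)$. By Proposition \ref{tits}, its image in $H^2(K,Z^{\ssc})$ is the boundary of a class in $H^1(K,G^{\ad})$. That class has trivial boundary in $H^2(K,Z_G)$, so it lifts to some $\xi\in H^1(K,G)$. Then $\gamma-\ab(\xi)$ comes from some $\zeta\in H^1(K,Z_G)$, and $\ab(\zeta\cdot\xi)=\gamma$.

\textbf{2.} Since $r$ is injective, we have $r(\eta)\in R(G_\xi)$ if and only if $\eta$ comes from $H^0_{\ab}(K,G_\xi)$. By \eqref{borovoi} for $G_\xi$, this means $\xi'=\xi$.

\textbf{3.} Here $H^1_{\ab}(K,G)=H^2(K,\mu)$. Apply \cite[Th. B]{Gal} if $\chr k>0$, and \cite{DW86} otherwise.
\end{proof}

The following answers, over $K$, a question of Serre \cite[Sec. 2.4]{Ser95}.

\begin{corollary}\label{serre}
Let $G$ be a connected linear $K$-group, and let $K'_1,\dots,K'_m$ be finite extensions of $K$ whose degrees have greatest common divisor $1$. Then $H^1(K,G)\to\prod_iH^1(K'_i,G)$ is injective.
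\end{corollary}

\begin{proof}[Proof of Corollary \ref{serre}]
Dividing by the unipotent radical, we may assume $G$ is reductive. By twisting, it suffices to treat a class $\xi$ which becomes trivial over each $K'_i$. Corestriction gives $\ab(\xi)=0$, so $\xi$ comes from some $\eta\in H^1(K,G^{\ssc})$. Over $K'_i$, the class $r(\eta)$ lies in the image of $\rho$ by \eqref{borovoi}. Corestriction gives $[K'_i:K]\,r(\eta)\in R(G)$ for all $i$. Hence $r(\eta)\in R(G)$, and $\xi$ is trivial by Theorem \ref{reductive}.2.
\end{proof}

\end{document}
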